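# Exact small ball constants, lower classes and Chung laws for the multiparameter fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the multiparameter fractional Brownian motion, Richard found the order of the small ball probabilities. He also proved two one-sided Chung laws at the origin, with normalisations that were not known to match. We prove that the small ball constant exists and determine its dependence on the domain. We then prove a necessary and sufficient integral test for the lower functions at the origin and at infinity, and Chung's law with its exact constant at every point of the closed orthant. Finally, we obtain the exact functional Chung law inside the Strassen ball, and the rate of approach to every function on its boundary.

## 1. Introduction

Fix $\nu\ge1$ and $0<h<1/2$, and put $\beta=\nu/h>2$. For $s,t\in\mathbb R_+^\nu$ let
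$$v(t)=t_1\cdots t_\nu,\qquad d(s,t)=\operatorname{Leb}([0,s]\triangle[0,t])=v(s)+v(t)-2v(s\wedge t).$$
The multiparameter fractional Brownian motion [HM] is the continuous centred Gaussian field $B$ with $B_0=0$ and variogram $E(B_s-B_t)^2=d(s,t)^{2h}$. For each $r>0$, the field $r^{-\nu h}B(r\,\cdot)$ has the law of $B$.

Write $T=[0,1]^\nu$, $\|g\|_D=\sup_D|g|$ and $\|g\|=\|g\|_T$. Set
$$M(r)=\|B\|_{[0,r]^\nu},\qquad \phi(\varepsilon)=P(\|B\|\le\varepsilon),\qquad L=L(r)=\log|\log r|.$$

### Previous results

Richard [R, Theorems 2 and 3] obtained $\kappa_1\le-\varepsilon^\beta\log\phi(\varepsilon)\le\kappa_2$ for small $\varepsilon$, with $0<\kappa_1\le\kappa_2<\infty$. He deduced that almost surely
$$\liminf_{r\to0}\frac{M(r)}{r^{\nu h}L^{-h/\nu}}\ge\kappa_1^{h/\nu},\qquad \liminf_{r\to0}\frac{M(r)}{r^{\nu h}\widetilde\Psi(r)}\le\kappa_2^{h/\nu}.$$
Here $\widetilde\Psi(r)\ge L^{-h/\nu}$ is defined implicitly, and its decay is not determined. His functional law [R, Theorem 4] has the same gap. It concerns the open unit ball of the reproducing kernel Hilbert space, and the rate on the unit sphere is left open. Away from the coordinate hyperplanes, [R] reports a Chung law of Herbin and Xiao with an unspecified constant.

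Lee and Xiao [LX] later proved a general Chung law for fields without stationary increments. They identify its constant through the small ball constant, provided the latter exists. For $\nu\ge2$ their local nondeterminism hypothesis fails for $B$ near the origin, because $B$ vanishes on the coordinate hyperplanes.

Sharper results are known for one-dimensional time. The small ball constant exists for fractional Brownian motion [LL, S] and for generalized fractional Brownian motion [LTW]. Chung's integral test [C] was extended to fractional Brownian motion by Talagrand [T2], and to related processes in [WX, LWW].

### New results

To my knowledge, the following theorems are new for every $\nu\ge2$. Let $X$ be the continuous centred Gaussian field on $\mathbb R^\nu$ with $X_0=0$ and variogram $(\sum_i|s_i-t_i|)^{2h}$.

**Theorem 1 (small ball constant).** The limit
$$\gamma_\nu=\gamma_\nu(h)=-\lim_{\varepsilon\to0}\varepsilon^\beta\log P(\|X\|\le\varepsilon)$$
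exists and lies in $(0,\infty)$. For every bounded Jordan measurable $D\subset\mathbb R_+^\nu$,
$$\lim_{\varepsilon\to0}\varepsilon^\beta\log P(\|B\|_D\le\varepsilon)=-\gamma_\nu\int_D v(t)^{\nu-1}\,dt .$$
In particular $-\log\phi(\varepsilon)\sim\kappa\varepsilon^{-\beta}$, where $\kappa=\gamma_\nu\nu^{-\nu}$.

**Theorem 2 (integral test).** Let $\xi$ be positive and non-increasing on a half-line $[s_0,\infty)$. Then
$$P\big(M(r)\le r^{\nu h}\xi(|\log r|)\text{ along some sequence }r\to0\big)$$
equals $0$ or $1$ according as
$$\int^\infty\xi(s)^{-\beta}\phi(\xi(s))\,ds$$
converges or diverges. The same holds for $r\to\infty$. In particular, almost surely,
$$\liminf_{r\to0}\frac{M(r)}{r^{\nu h}L^{-h/\nu}}=\liminf_{r\to\infty}\frac{M(r)}{r^{\nu h}L^{-h/\nu}}=\kappa^{h/\nu}.\tag{1}$$

The test is strictly finer than (1). The functions defined by $\phi(\xi_a(s))=1/(s\log^as)$ are all asymptotic to $(\kappa/\log s)^{1/\beta}$, but the probability is $1$ exactly when $a\le2$.

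**Theorem 3 (every point).** Fix $p\in\mathbb R_+^\nu$ and let
$$M_p(r)=\sup\{|B_t-B_p|:t\in\mathbb R_+^\nu,\ \max_i|t_i-p_i|\le r\}.$$
If $v(p)>0$, then almost surely
$$\liminf_{r\to0}\frac{M_p(r)}{r^hL^{-h/\nu}}=2^h\big(\gamma_\nu v(p)^{\nu-1}\big)^{h/\nu}.$$
If exactly $j\ge1$ coordinates of $p$ vanish, and $\Pi$ is the product of the others, then almost surely
$$\liminf_{r\to0}\frac{M_p(r)}{r^{jh}L^{-h/j}}=(\Pi/j)^h\gamma_j^{h/j}.$$

Let $H$ be the reproducing kernel Hilbert space of $B$ on $T$. For $\|f\|_H\le1$ put
$$J(\delta)=1-\inf\{\|g\|_H^2:\|g-f\|\le\delta\}.$$
Let $\theta_f(L)$ be the unique positive solution $\theta$ of
$$\kappa\theta^{-\beta}=L\,J\big(\theta/\sqrt{2L}\big).\tag{2}$$

**Theorem 4 (functional law).** For every $f$ with $\|f\|_H\le1$, almost surely
$$1\le\liminf_{r\to0}\frac{\|r^{-\nu h}B(r\,\cdot)-\sqrt{2L}\,f\|}{\theta_f(L)}\le2.\tag{3}$$

(a) If $\|f\|_H<1$, the lower limit equals $1$, and
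$$\theta_f(L)\sim\Big(\frac{\kappa}{(1-\|f\|_H^2)L}\Big)^{h/\nu}.$$

(b) Suppose $\|f\|_H=1$ and $f(s)=\int E(B_sB_t)\,\mu(dt)$, where $\mu$ is a finite signed measure on $(0,1]^\nu$. Then
$$\theta_f(L)\sim\Big(\frac{\kappa}{\|\mu\|_{TV}\sqrt{2L}}\Big)^{h/(\nu+h)}.$$
If $\mu$ is singular with respect to Lebesgue measure, the lower limit equals $1$.

We do not compute $\gamma_\nu$ in closed form; no such formula is known even for $\nu=1$. The Brownian sheet ($h=1/2$) is not covered.

Three ingredients drive the proofs. The first is an explicit white noise representation of $B$, with quantitative truncation bounds. The second is a Hilbert–Schmidt comparison of small ball probabilities. The third is a convexity argument which separates scales that are too close for local nondeterminism to apply, a difficulty that arises only for $\nu\ge2$.

## 2. Preliminaries

For a vector, $|x|$ is the maximum norm. For a set, $|D|$ is its volume. Cubes and boxes are closed and parallel to the axes. Positive constants $c,C$ may change from line to line.

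The *cost* of an event is $\mathcal C(E)=-\log P(E)$. Put $\Phi_D(\varepsilon)=\mathcal C(\|B\|_D\le\varepsilon)$ and $\Phi=\Phi_T$.

### Standard inequalities

All Gaussian fields below are centred and continuous. General references are [Le, LS].

**(G1) Anderson's inequality.** Adding an independent summand to a Gaussian element does not increase the probability of a closed symmetric convex set.

**(G2) Gaussian correlation inequality [Ro].** Consider finitely many events of the form $\{\sup_i|\zeta_i|\le x\}$, all variables being jointly Gaussian. The cost of their intersection is at most the sum of their costs.

**(G3) Log-concavity.** For continuous seminorms $N_1,N_2$ and Gaussian $G$, the function $(x,y)\mapsto\mathcal C(N_1(G)\le x,\,N_2(G)\le y)$ is convex.

**(G4)** Suppose $\|G_s-G_t\|_{L^2}\le A|s-t|^\alpha$ on a cube of side $\ell$, and put $y=x/(A\ell^\alpha)$. Then
$$\mathcal C\Big(\sup_{s,t}|G_s-G_t|\le x\Big)\le Cy^{-\nu/\alpha}e^{-cy^2},$$
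with constants depending only on $\nu$ and $\alpha$. For bounded $y$ this is Talagrand's entropy bound ([T1, Lemma 2.2], [Le, p. 257]). For large $y$ it follows from Dudley's bound and Gaussian concentration. For a single variable $\zeta\sim N(0,\sigma^2)$,
$$\mathcal C(|\zeta|\le x)\le C\min\{\sigma^2/x^2,\ \log(2+\sigma/x)\}.\tag{4}$$

**(G5)** On a fixed box, suppose $\|G_s-G_t\|_{L^2}\le A|s-t|^h$ and $\|G_t\|_{L^2}\le A\sigma$, where $\sigma\le1$. Then
$$P(\sup|G|>\sqrt\sigma)\le Ce^{-c/\sigma},$$
with constants independent of $\sigma$. Indeed, Dudley's bound gives $E\sup|G|\le C\sigma\sqrt{\log(2/\sigma)}$, and concentration applies.

**(G6) Shifts** ([KLL]; see also [VZ, Lemmas 5.2 and 5.3]). For $w\in H$ and a symmetric Borel set $K\subset C(T)$,
$$\mathcal C(B-w\in K)\le\tfrac12\|w\|_H^2+\mathcal C(B\in K).$$
Moreover,
$$\mathcal C(\|B-w\|\le\varepsilon)\ge\Phi(\varepsilon)+\tfrac12\inf\{\|g\|_H^2:\|g-w\|\le\varepsilon\}.$$

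### Local geometry

On bounded sets, $d(s,t)\le C|s-t|$. For $w\in(0,\infty)^\nu$ let $\rho_w(s,t)=\sum_iw_i|s_i-t_i|$. Apply the mean value theorem to $v(s)-v(s\wedge t)$ and to $v(t)-v(s\wedge t)$. This shows that on any cube in $(0,\infty)^\nu$ we have $d(s,t)\ge c|s-t|$ and
$$\frac{d(s,t)}{\rho_{\nabla v(t)}(s,t)}\to1\quad\text{uniformly as }|s-t|\to0.\tag{5}$$
Note also that $\prod_i\partial_iv=v^{\nu-1}$.

### A representation of $B$

Define
$$\omega(du)=\frac{2h}{\Gamma(1-2h)}u^{-1-2h}du,\qquad g_I(x)=\int_I(1-e^{-ux})\,\omega(du).$$
Then
$$g_{(0,\infty)}(x)=x^{2h},\qquad g_{(0,a]}(x)\le Ca^{1-2h}x,\qquad g_{(a,\infty)}(x)\le Ca^{-2h}.\tag{6}$$

Let $m_0=\delta_0$. For $k\ge1$ let $m_k$ be the product measure on $\mathbb R_+^\nu$ with $m_k([0,t])=v(t)^k$. Put $\psi_t(u,x)=e^{-uv(t)}\mathbf 1_{[0,t]}(x)$. Summing the exponential series gives
$$\sum_{k\ge0}\frac{(2u)^k}{k!}\int\psi_s\psi_t\,dm_k=e^{-ud(s,t)}.\tag{7}$$

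Let $\mathcal W$ be a white noise in the variables $(u,k,x)$, with control measure $\frac12\omega(du)\frac{(2u)^k}{k!}m_k(dx)$. Define
$$B^I_t=\int\mathbf 1_I(u)(\psi_t-\psi_0)\,d\mathcal W.\tag{8}$$
By (7), $B^I$ has variogram $g_I(d)\le d^{2h}$, so it has a continuous version. Disjoint sets $I$ give independent fields. From now on we take $B=B^{(0,\infty)}$.

**Lemma 1.** For all small $\varepsilon$, almost surely,
$$P\big(\|B\|\le\varepsilon\ \big|\ B_s,\ s\in[0,\tfrac12]^\nu\big)\le\exp(-c\varepsilon^{-\beta}).$$

*Proof.* Let $\eta=\varepsilon^{1/h}$. Order the points $t\in\eta\mathbb Z^\nu\cap[\frac12+\eta,1]^\nu$ lexicographically. There are at least $c\varepsilon^{-\beta}$ of them.

The cell $C_t=\prod_i(t_i-\eta,t_i]$ is disjoint from $[0,\frac12]^\nu$, and from $[0,s]$ for each earlier grid point $s$. Let $\zeta_t$ be the part of the integral defining $B_t$ that comes from $x\in C_t$. Then $\zeta_t$ is independent of the family consisting of $B_t-\zeta_t$, the earlier grid values, and $B|_{[0,1/2]^\nu}$.

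Since $t_i\le1$, we have $m_k(C_t)\ge v(t)^k(1-e^{-k\eta})^\nu$. Let $N_u$ be a Poisson variable with mean $2uv(t)$. Jensen's inequality gives
$$\operatorname{Var}\zeta_t\ge\frac12\int E(1-e^{-\eta N_u})^\nu\,\omega(du)\ge\frac12\int_{1/\eta}^\infty\big(1-e^{-2uv(t)(1-e^{-\eta})}\big)^\nu\omega(du)\ge c\varepsilon^2.$$
By (G1), each successive constraint $|B_t|\le\varepsilon$ therefore has conditional probability at most a fixed number smaller than $1$. ∎

## 3. The small ball constant

Call a metric $\rho$ *$A$-admissible* if $A^{-1}|s-t|\le\rho(s,t)\le A|s-t|$ and the kernel $e^{-u\rho}$ is positive semidefinite for all $u>0$. Each $\rho_w$ is admissible, since $e^{-u\rho_w}$ is a product of Ornstein–Uhlenbeck covariances. By (7), $d$ is admissible on cubes in the open orthant.

Given such a $\rho$, a real $n>0$ and a base point $o$, let $G$ be the field with $G_o=0$ and variogram $(n\rho)^{2h}$. For every $a>0$, (6) lets us realise it as
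$$G=U+Y-Y_o,\tag{9}$$
with $U$ and $Y$ independent. Here $U_o=0$, and $U$ has variogram $g_{(0,a]}(n\rho)\le Ca^{1-2h}n\rho$. The field $Y$ has covariance $K_a(n\rho(s,t))$, where
$$K_a(x)=\frac12\int_a^\infty e^{-ux}\,\omega(du)\le K_a(0)e^{-ax}.$$
Both fields exist because $e^{-u\rho}$ is positive semidefinite.

We first treat $X$. The use of a correlation inequality to obtain a small ball constant goes back to Shao [S].

**Lemma 2.** There is $\gamma_\nu\in[0,\infty)$ such that, for every box $R=\prod_i[0,w_i]$ with all $w_i>0$ and every $x>0$,
$$\lim_{n\to\infty}\frac{\mathcal C(\|X\|_{nR}\le x)}{|nR|}=\gamma_\nu x^{-\beta}.$$

*Proof.* By self-similarity it suffices to take $x=1$. Put $F(R)=\mathcal C(\|X\|_R\le1)$. Let $\overline\gamma(R)$ and $\underline\gamma(R)$ be the upper and lower limits of $F(nR)/|nR|$. They are finite by (G4).

Fix a second box $R'$ of the same form, and $k,a,\delta>0$. Cover $nR$ by $N\sim|nR|/|kR'|$ translates $z+kR'$, where the points $z$ lie in $nR$ and include $0$. Write $X=U+Y-Y_0$ as in (9), with scale parameter $1$.

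The bound $\|X\|_{nR}\le1+3\delta$ follows from three conditions:

- $\|X-X_z\|_{z+kR'}\le1$ for all $z$;
- $|Y_z|\le\delta$ for all $z$;
- $\|U\|_{nR}\le\delta$.

By (G2), stationarity of increments, (4), and (G4) with $\alpha=1/2$,
$$\mathcal C(\|X\|_{nR}\le1+3\delta)\le NF(kR')+CNK_a(0)\delta^{-2}+C_R|nR|(a^{1-2h}\delta^{-2})^\nu.$$
Hence
$$(1+3\delta)^{-\beta}\,\overline\gamma(R)\le\frac{F(kR')+CK_a(0)\delta^{-2}}{|kR'|}+C_R(a^{1-2h}\delta^{-2})^\nu .$$
Take the lower limit as $k\to\infty$, then let $a\to0$, then $\delta\to0$. This gives $\overline\gamma(R)\le\underline\gamma(R')$ for all $R$ and $R'$. ∎

To pass to a nonstationary field we use the next comparison. Related continuity results for stationary processes appear in [FFM].

**Lemma 3.** Let $\zeta,\zeta'$ be centred Gaussian vectors in $\mathbb R^N$ with covariances $\Sigma,\Sigma'$. For $x,\delta>0$,
$$\mathcal C(|\zeta|\le x+\delta)\le\mathcal C(|\zeta'|\le x)+C\delta^{-2}\sqrt N\,\|\Sigma-\Sigma'\|_{HS},$$
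where $C$ is absolute.

*Proof.* Write $\Sigma-\Sigma'=D_+-D_-$ as the difference of its positive and negative parts. Let $\zeta_\pm$ be Gaussian with covariances $D_\pm$, independent of $\zeta$ and $\zeta'$. Then $\zeta+\zeta_-$ and $\zeta'+\zeta_+$ have the same law. By (G1),
$$P(|\zeta|\le x+\delta)\ge P(|\zeta'+\zeta_+|\le x+\delta)\ge P(|\zeta'|\le x)P(|\zeta_+|\le\delta).$$
By (G2) and (4), $\mathcal C(|\zeta_+|\le\delta)\le C\delta^{-2}\operatorname{tr}D_+$. Finally, $\operatorname{tr}D_+\le\sqrt N\|\Sigma-\Sigma'\|_{HS}$. ∎

For a cube $Q$ and $m>0$, let $\Gamma(Q)$ be the set of points of $(mn)^{-1}\mathbb Z^\nu$ that lie in $Q$ but not on its upper faces. For the fields in (9), with $o\in Q$, put
$$F(x)=\mathcal C(\|G\|_Q\le x),\qquad F^\#(x)=\mathcal C(\|Y\|_{\Gamma(Q)}\le x).$$

**Lemma 4.** Given $A$ and $\delta>0$, there are $a,m>0$ with the following property. For every cube $Q$, every $n\ge n_0(Q,A,\delta)$, every $A$-admissible $\rho$ on $Q$ and every $x>0$,
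$$F(x+\delta)\le F^\#(x)+\delta|Q|n^\nu,\qquad F^\#(x+\delta)\le F(x)+\delta|Q|n^\nu.$$

*Proof.* For large $n$, cover $Q$ by at most $(2mn)^\nu|Q|$ cubes of side $1/(mn)$ contained in $Q$. Each contains a point of $\Gamma(Q)$. By (G2), (G4) and (4):

- The event that $G$ oscillates by at most $\delta/3$ on each small cube costs at most $C|Q|n^\nu A^\nu\delta^{-\beta}\exp(-c\delta^2(m/A)^{2h})$.
- The event $\|U\|_Q\le\delta/3$ costs at most $C|Q|n^\nu(Aa^{1-2h}\delta^{-2})^\nu$.
- The event $|Y_o|\le\delta/3$ costs at most $CK_a(0)\delta^{-2}$.

Choose $m$ large and $a$ small, and then $n_0$ large, so that these costs sum to at most $\delta|Q|n^\nu$. Together with $\|Y\|_{\Gamma(Q)}\le x$, the three events imply $\|G\|_Q\le x+\delta$. So (G2) gives the first inequality.

By (G1), $\mathcal C(\|Y-Y_o\|_{\Gamma(Q)}\le x)\le F(x)$. Intersecting with the third event and using (G2) gives the second inequality. ∎

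**Proposition 5.** Let $\rho_k$ be $A$-admissible metrics on a cube $Q$, and let $w:Q\to(0,\infty)^\nu$ be continuous. Assume
$$\lim_{\eta\to0}\limsup_{k\to\infty}\sup_{0<|s-t|\le\eta}\Big|\frac{\rho_k(s,t)}{\rho_{w(t)}(s,t)}-1\Big|=0.$$
Let $n_k\to\infty$. Let $G_k$ have variogram $(n_k\rho_k)^{2h}$ and vanish at a base point in $Q$. Then
$$n_k^{-\nu}\,\mathcal C(\|G_k\|_Q\le1)\longrightarrow\gamma_\nu\int_Q\prod_iw_i(t)\,dt.$$

*Proof.* Write $n=n_k$. Enlarge $A$ so that every $\rho_{w(t)}$ is $A$-admissible. Fix $\delta\in(0,1/3)$ and take $a,m$ from Lemma 4.

Divide $Q$ into equal cubes $Q_j$ of side $\tau$, with lower corners $t_j$. The sets $\Gamma(Q_j)$ partition $\Gamma(Q)$, which has $N\sim|Q|(mn)^\nu$ points. Let $F,F^\#$ refer to $(Q,\rho_k)$. Let $F_j,F_j^\#$ refer to $(Q_j,\rho_{w(t_j)})$, with base point $t_j$.

On $\Gamma(Q)$ define $\Sigma(s,t)=K_a(n\rho_k(s,t))$. Let $\Sigma'$ be block diagonal, with entries $K_a(n\rho_{w(t_j)}(s,t))$ on $\Gamma(Q_j)$. We claim that
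$$\lim_{\tau\to0}\limsup_{k\to\infty}N^{-1}\|\Sigma-\Sigma'\|_{HS}^2=0.\tag{10}$$

Write $s-t=z/(mn)$ with $z\in\mathbb Z^\nu$. Both matrix entries lie between $0$ and $K_a(0)e^{-a|z|/(Am)}$. This bound is square summable in $z$ and independent of $k$ and $\tau$. It therefore suffices to treat each fixed $z$.

The proportion of points $t$ for which $t$ and $t+z/(mn)$ lie in different blocks tends to $0$ as $k\to\infty$. For pairs in the same block, the two arguments of $K_a$ are at most $A|z|/m$. Their difference tends uniformly to $0$ as $k\to\infty$ and then $\tau\to0$. Since $K_a$ is uniformly continuous, (10) follows.

Put $\mathcal E=\delta|Q|n^\nu$. For small $\tau$ and large $k$, (10) and Lemma 3 give, for all $x>0$,
$$F^\#(x+\delta)\le\sum_jF_j^\#(x)+\mathcal E,\qquad \sum_jF_j^\#(x+\delta)\le F^\#(x)+\mathcal E.$$
Applying Lemma 4 on $Q$ and on each $Q_j$, we obtain
$$\sum_jF_j(1+3\delta)-3\mathcal E\le F(1)\le\sum_jF_j(1-3\delta)+3\mathcal E.$$
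By Lemma 2 and a diagonal change of variables,
$$n^{-\nu}F_j(x)\to\gamma_\nu x^{-\beta}|Q_j|\prod_iw_i(t_j).$$
Now let $k\to\infty$, then $\tau\to0$, then $\delta\to0$. ∎

**Proof of Theorem 1.** Lemma 2 and self-similarity give the limit for $X$. Put $V(D)=\int_Dv^{\nu-1}$.

Let $Q$ be a cube in the open orthant and let $o\in Q$. By (5), Proposition 5 applies with $\rho_k=d$, $w=\nabla v$ and $n=\varepsilon^{-1/h}$. It gives
$$\varepsilon^\beta\,\mathcal C(\|B-B_o\|_Q\le\varepsilon)\to\gamma_\nu V(Q).$$
For fixed $\delta>0$, the event $|B_o|\le\delta\varepsilon$ costs $O(\log(1/\varepsilon))$. Use (G2) in both directions and let $\delta\to0$. This yields
$$\varepsilon^\beta\Phi_Q(\varepsilon)\to\gamma_\nu V(Q).\tag{11}$$
For arbitrary cubes $Q$ in a fixed bounded part of $\mathbb R_+^\nu$, (G2), (G4) and (4) give $\limsup\varepsilon^\beta\Phi_Q(\varepsilon)\le C|Q|$.

By (G2), $\Phi_D$ is subadditive in $D$. Cover $D$ by grid cubes of side $\tau$ in $\mathbb R_+^\nu$. Those touching a coordinate hyperplane have total volume $O(\tau)$. Letting $\tau\to0$ gives
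$$\limsup_{\varepsilon\to0}\varepsilon^\beta\Phi_D(\varepsilon)\le\gamma_\nu V(D).\tag{12}$$

For $Q=[\tau,1/\tau]^\nu$, subadditivity also gives $\Phi_D\ge\Phi_Q-\Phi_{Q\setminus D}$. By (11), and (12) applied to $Q\setminus D$,
$$\liminf_{\varepsilon\to0}\varepsilon^\beta\Phi_D(\varepsilon)\ge\gamma_\nu V(D\cap Q).$$
Let $\tau\to0$. Finally, $V(T)=\nu^{-\nu}$, and Lemma 1 shows that $\gamma_\nu>0$. ∎

## 4. The integral test

The process $Z(s)=e^{\nu hs}M(e^{-s})$, $s\in\mathbb R$, is stationary, and $P(Z(s)\le\varepsilon)=\phi(\varepsilon)$. The form of the test is modelled on [C, T2]. The main work is the following set of estimates.

**Lemma 6.** There is $\varepsilon_0\in(0,1)$ such that the following hold for $\varepsilon\le\varepsilon_0$.

(a) For all $\delta\ge0$,
$$\phi((1+\delta)\varepsilon)\le\phi(\varepsilon)e^{C\delta\varepsilon^{-\beta}},\qquad \phi(\varepsilon)\le\phi(2\varepsilon)e^{-c\varepsilon^{-\beta}}.$$
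Moreover, $\chi(\varepsilon)=\varepsilon^{-\beta}\phi(\varepsilon)$ is increasing on $(0,\varepsilon_0]$.

(b) For all $s>0$,
$$P(Z(0)\le\varepsilon,\ Z(s)\le\varepsilon)\le\phi(\varepsilon)\exp\big(-c\min(s,1)\varepsilon^{-\beta}\big).$$

(c) As $s\to\infty$, uniformly in $\varepsilon,\varepsilon'\in[1/s,\varepsilon_0]$,
$$P(Z(0)\le\varepsilon,\ Z(s)\le\varepsilon')\le(1+o(1))\phi(\varepsilon)\phi(\varepsilon').$$

*Proof.* (a) By (G3), $\Phi$ is convex. By Theorem 1, for small $\varepsilon$ its right derivative satisfies
$$c\varepsilon^{-\beta-1}\le\frac{\Phi(\varepsilon)-\Phi(2\varepsilon)}{\varepsilon}\le-\Phi'(\varepsilon)\le\frac{\Phi(\varepsilon/2)-\Phi(\varepsilon)}{\varepsilon/2}\le C\varepsilon^{-\beta-1}.$$
All three assertions follow from these bounds and convexity.

(b) Let $Q=[0,\frac12]^\nu$. If $s\ge\log2$, then $Z(s)$ is determined by $B|_Q$, and Lemma 1 gives the claim.

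Let $s<\log2$. The function
$$\Psi(x)=\mathcal C\big(\|B\|_Q\le x\varepsilon,\ \|B\|_{T\setminus Q}\le\varepsilon\big)$$
is convex by (G3), and $\Psi(1)=\Phi(\varepsilon)$. By (G2) and Theorem 1,
$$\Psi(1)-\Psi(2)\ge\Phi(\varepsilon)-\Phi_Q(2\varepsilon)-\Phi_{T\setminus Q}(\varepsilon)=\big(\gamma_\nu V(Q)(1-2^{-\beta})+o(1)\big)\varepsilon^{-\beta}.$$
For $0<x<1$, convexity now gives
$$\Psi(x)\ge\Psi(1)+(1-x)(\Psi(1)-\Psi(2))\ge\Phi(\varepsilon)+c(1-x)\varepsilon^{-\beta}.$$
Since $Q\subset[0,e^{-s}]^\nu$, the event in (b) costs at least $\Psi(e^{-\nu hs})$. As $1-e^{-\nu hs}\ge cs$, this proves (b).

(c) Put $r=e^{-s}$ and $a=r^{-\nu/2}$. Let $B^-=B^{(0,a]}$ and $B^+=B^{(a,\infty)}$. Define the seminorms $N_0(g)=\|g\|$ and $N_s(g)=r^{-\nu h}\|g(r\,\cdot)\|$.

By (6), on $T$ the field $B^+$ has variance at most $Cr^{\nu h}$. The field $r^{-\nu h}B^-(r\,\cdot)$ has variance at most $Cr^{\nu(1-2h)/2}$. By (G5), there is $c_0>0$ such that, with $\eta=e^{-c_0s}$, the event
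$$E=\{N_0(B^+)\le\eta\}\cap\{N_s(B^-)\le\eta\}$$
has probability tending to $1$.

Let $A$ be the event in (c). By (G2) and independence,
$$P(A)P(E)\le P(A\cap E)\le P(N_0(B^-)\le\varepsilon+\eta)\,P(N_s(B^+)\le\varepsilon'+\eta).$$
Multiply by $P(E)=P(N_0(B^+)\le\eta)\,P(N_s(B^-)\le\eta)$ and use independence again. This gives
$$P(A)P(E)^2\le\phi(\varepsilon+2\eta)\,\phi(\varepsilon'+2\eta).$$
By (a), the right side is at most $\phi(\varepsilon)\phi(\varepsilon')\exp(C\eta s^{\beta+1})$. Since $\eta s^{\beta+1}\to0$, (c) follows. ∎

**Proof of Theorem 2.** Suppose first that $\xi\to0$. Choose $s_1$ with $\xi(s_1)\le\varepsilon_0$, and define
$$\varepsilon_k=\xi(s_k),\qquad s_{k+1}=s_k+\varepsilon_k^\beta,\qquad p_k=\phi(\varepsilon_k).$$
Then $s_k\to\infty$, because $\xi$ is bounded below on bounded intervals. Since $\chi$ is increasing,
$$p_{k+1}\le\varepsilon_k^\beta\chi(\varepsilon_{k+1})\le\int_{s_k}^{s_{k+1}}\chi(\xi(s))\,ds\le p_k.$$
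So the integral in the theorem converges if and only if $\sum p_k<\infty$.

*Convergence.* Suppose $Z(s)\le\xi(s)$ for some $s\in[s_k,s_{k+1}]$. Monotonicity of $M$ gives $Z(s_{k+1})\le\varepsilon_k\exp(\nu h\varepsilon_k^\beta)$. By Lemma 6(a), this has probability at most $Cp_k$. The Borel–Cantelli lemma finishes this case.

*Divergence.* Let $A_k=\{Z(s_k)\le\varepsilon_k\}$ and $i<j$. Call the pair $(i,j)$ *far* if $s_j-s_i\ge1/\varepsilon_j$. By Lemma 6(c), far pairs satisfy
$$P(A_i\cap A_j)\le(1+\delta_j)p_ip_j,\qquad\text{where }\delta_j\to0.$$

For any other pair, $(j-i)\varepsilon_j^\beta\le s_j-s_i<1/\varepsilon_j$. Hence $\varepsilon_j^{-\beta}\ge\sqrt{j-i}$. We claim that
$$P(A_i\cap A_j)\le p_ie^{-c\sqrt{j-i}}.\tag{13}$$
If $\varepsilon_i\le2\varepsilon_j$, apply Lemma 6(b) at level $\varepsilon_i$, and note that
$$\min(s_j-s_i,1)\,\varepsilon_i^{-\beta}\ge2^{-\beta}\min(j-i,\varepsilon_j^{-\beta})\ge2^{-\beta}\sqrt{j-i}.$$
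If $\varepsilon_i>2\varepsilon_j$, Lemma 6(a) gives $p_j\le p_i\exp(-c\varepsilon_j^{-\beta})$. In both cases (13) follows.

With $S_n=\sum_{k\le n}p_k\to\infty$, we obtain
$$\sum_{i,j\le n}P(A_i\cap A_j)\le CS_n+(1+o(1))S_n^2.$$
The Kochen–Stone inequality [KS] states that
$$P(A_k\text{ infinitely often})\ge\limsup_n\frac{S_n^2}{\sum_{i,j\le n}P(A_i\cap A_j)}.$$
This probability is therefore $1$.

For $r\to\infty$, replace $Z(s)$ by $Z(-s)$. By stationarity, Lemma 6(b) and (c) remain valid. In the convergence argument, use the endpoint $s_k$ instead of $s_{k+1}$.

For $\xi(s)=b(\log s)^{-1/\beta}$, Theorem 1 gives $\phi(\xi(s))=s^{-\kappa b^{-\beta}+o(1)}$. The integral converges if $b^\beta<\kappa$ and diverges if $b^\beta>\kappa$. This proves (1).

Finally, if $\xi$ has a positive limit, the integral diverges, and (1) shows that the probability is $1$. ∎

## 5. Chung's law at every point

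We treat two settings together:

- $p=0$, $q=\nu$ and $S=T$;
- $v(p)>0$, $q=1$ and $S=[-1,1]^\nu$.

For small $r$ and $t\in S$, let $W_r(t)=r^{-qh}(B_{p+rt}-B_p)$. Its variogram is $\rho_r^{2h}$, where
$$\rho_r(s,t)=r^{-q}d(p+rs,p+rt)\le C|s-t|.$$
Put $\lambda=\sqrt{2L}$. The next lemma follows the frequency-splitting scheme of [MR, T1], applied to the representation (8).

**Lemma 7.** Let $f$ be $h$-Hölder on $S$. Let $\theta(L)>0$ be non-increasing, with $L\theta(L)^\beta$ non-decreasing. Put
$$P_r=P\big(\|W_r-\lambda f\|_S\le\theta(L)\big),\qquad \Delta=\liminf_{r\to0}\frac{\|W_r-\lambda f\|_S}{\theta(L)}.$$

(i) If $P_r\ge e^{-L}$ for all small $r$, then $\Delta\le1$ almost surely.

(ii) If $P_r\le\exp(-L-L^{1/4})$ for all small $r$, then $\Delta\ge1$ almost surely.

*Proof.* The hypotheses imply that $\theta(L)\ge cL^{-1/\beta}$ for large $L$. They also imply that $\theta(L')/\theta(L)\to1$ whenever $L'/L\to1$.

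(i) Put $r_k=k^{-k}$, $u_k=(r_{k-1}r_k)^{-q/2}$ and $I_k=(u_k,u_{k+1}]$. Write $W_{r_k}=W_k'+W_k''$, where $W'_k$ is built from $B^{I_k}$ and $W''_k$ from $B^{I_k^c}$. The fields $W_k'$ are independent. By (6),
$$\operatorname{Var}W_k''(t)\le C(u_kr_k^q)^{1-2h}+C(u_{k+1}r_k^q)^{-2h}\le Ck^{-c}.$$
By (G5), there is $c_0>0$ with $\sum_kP(\|W''_k\|_S>k^{-c_0})<\infty$.

Let $L_k$ and $\lambda_k$ be the values of $L$ and $\lambda$ at $r_k$. Since $P_{r_k}\ge1/(k\log k)$, the independent events
$$\{\|W'_k-\lambda_kf\|_S\le\theta(L_k)+k^{-c_0}\}$$
have a divergent sum of probabilities. The two Borel–Cantelli lemmas give, almost surely,
$$\|W_{r_k}-\lambda_kf\|_S\le\theta(L_k)+2k^{-c_0}\quad\text{infinitely often}.$$
Since $k^{-c_0}=o(\theta(L_k))$, (i) follows.

(ii) Now put $r_k=\exp(-k/(\log k)^{1/h})$. Then $L_k\sim\log k$ and $e^{-L_k}=(\log k)^{1/h}/k$. Hence $\sum P_{r_k}<\infty$. Almost surely, $\|W_{r_k}-\lambda_kf\|_S>\theta(L_k)$ for all large $k$.

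For $r\in[r_{k+1},r_k]$ put $a=r_{k+1}/r=1-O(L^{-1/h})$. Then $aS\subset S$ and $W_{r_{k+1}}(t)=a^{-qh}W_r(at)$. Therefore
$$\|W_{r_{k+1}}-\lambda_{k+1}f\|_S\le a^{-qh}\|W_r-\lambda f\|_S+\|a^{-qh}\lambda f(a\,\cdot)-\lambda_{k+1}f\|_S.$$
Since $f$ is $h$-Hölder and $\lambda_{k+1}-\lambda=O(L^{-1/h})$, the last term is $O(L^{-1/2})$. This is $o(\theta(L))$ because $\beta>2$. This proves (ii). ∎

**Proof of Theorem 3.** Suppose $v(p)>0$. By (5), $\rho_r/\rho_{\nabla v(p)}\to1$ uniformly on pairs of distinct points of $S$. Take $f=0$ and $\theta(L)=bL^{-1/\beta}$. Apply Proposition 5 along any sequence $r\to0$, with $n=\theta(L)^{-1/h}$. It gives
$$-\log P_r\sim2^\nu\gamma_\nu v(p)^{\nu-1}b^{-\beta}L.$$
Lemma 7 now proves the first formula.

Next let $p=(0,p')$, with $0\in\mathbb R^j$ and $p'\in(0,\infty)^{\nu-j}$. The case $j=\nu$ is (1), so assume $j<\nu$. The field $x\mapsto B_{(x,p')}$ is $\Pi^h$ times a $j$-parameter version of $B$. By (1) in dimension $j$, its supremum over $[0,r]^j$ satisfies the claimed formula.

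That supremum differs from $M_p(r)$ by at most $r^{jh}\sup|R_r|$, where
$$R_r(x,y)=r^{-jh}\big(B_{(rx,p'+ry)}-B_{(rx,p')}\big),\qquad(x,y)\in[0,1]^j\times[-1,1]^{\nu-j}.$$
We have
$$d\big((rx,p'+ry),(rx',p'+ry')\big)\le Cr^j(|x-x'|+r|y-y'|).$$
So (G5) applies to $R_r$ with $\sigma=r^h$. Use Borel–Cantelli along $r=2^{-k}$, and the monotonicity of $r^{jh}\sup|R_r|$ in $r$. This gives $\sup|R_r|=O(r^{h/2})=o(L^{-h/j})$ almost surely, which proves the second formula. ∎

## 6. The functional law

The implicit rate (2) and the bounds $1$ and $2$ follow the approach of Kuelbs, Li and Talagrand [KLT] to Gaussian samples. One-parameter predecessors of (a) and (b) are in [Cs, A, MR].

**Lemma 8.** $H$ is uniformly dense in the space of continuous functions on $T$ that vanish on $\{v=0\}$.

*Proof.* Elements of $H$ vanish on $\{v=0\}$ because $B$ does. Let $\mu$ be a finite signed measure on $(0,1]^\nu$ that annihilates $H$. Then $\int B\,d\mu$ has variance zero. The component $k=1$ of (8) shows that
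$$\int_{\{t\ge x\}}e^{-uv(t)}\,\mu(dt)=0\quad\text{for almost every }(u,x).$$
Fix $u$ for which this holds for almost every $x$. Approximating $x$ from below extends it to all $x\in(0,1]^\nu$. Hence $e^{-uv}\mu=0$, so $\mu=0$. The Hahn–Banach theorem gives the result. ∎

**Proof of Theorem 4.** We use Lemma 7 with $p=0$, so that $W_r$ has the law of $B$. The function $f$ is $h$-Hölder, since $|f(s)-f(t)|\le d(s,t)^h$. In particular $\|f\|\le1$.

*Properties of $\theta=\theta_f$.* The function $J$ is concave and non-decreasing. Closed balls of $H$ are compact in $C(T)$. So the infimum defining $J$ is attained, and $J$ is continuous on $[0,\infty)$.

We have $J(0)=1-\|f\|_H^2\ge0$ and $J(1)=1$. Hence $J(\delta)\ge\min(\delta,1)$, and $J(\delta)/\delta$ is non-increasing. It follows that (2) has a unique solution.

For fixed $\theta$, the right side of (2) increases with $L$, so $\theta(L)$ decreases. Then $L\theta^\beta=\kappa/J(\theta/\lambda)$ is non-decreasing. Lemma 7 therefore applies to every positive multiple of $\theta$. For large $L$, (2) also gives $\kappa\theta^{-\beta}\ge\lambda\theta/2$. Since $\beta>2$, this implies
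$$\theta^{-\beta}\ge cL^{1/3}.\tag{14}$$

*Lower bound in (3).* Let $b<1$. By (G6), (2), Theorem 1 and (14), for large $L$,
$$\mathcal C(\|B-\lambda f\|\le b\theta)\ge\Phi(b\theta)+L\big(1-J(\theta/\lambda)\big)=L+\Phi(b\theta)-\kappa\theta^{-\beta}\ge L+L^{1/4}.$$
Apply Lemma 7(ii) and let $b\uparrow1$.

*Upper bound in (3).* Let $b>1$, and let $g$ attain the infimum in $J(\theta/\lambda)$. Then $\|\lambda g-\lambda f\|\le\theta$. By (G6), for large $L$,
$$\mathcal C(\|B-\lambda f\|\le(1+b)\theta)\le L\|g\|_H^2+\Phi(b\theta)=L-\kappa\theta^{-\beta}+\Phi(b\theta)\le L.$$
Apply Lemma 7(i) and let $b\downarrow1$.

*Part (a).* Continuity of $J$ at $0$ gives $\kappa\theta^{-\beta}\sim(1-\|f\|_H^2)L$, which is the stated asymptotic formula. For $b>1$ and large $L$, (G6) gives
$$\mathcal C(\|B-\lambda f\|\le b\theta)\le L\|f\|_H^2+\Phi(b\theta)\le L.$$
By Lemma 7(i), the lower limit is at most $1$.

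*Part (b).* For $g\in H$ we have $\langle f,g\rangle_H=\int g\,d\mu$. Thus
$$1-\|f-\delta g\|_H^2=2\delta\int g\,d\mu-\delta^2\|g\|_H^2.$$
Take the supremum over $g\in H$ with $\|g\|\le1$. This gives $J(\delta)\le2\delta\|\mu\|_{TV}$. By Lemma 8 it also gives $J(\delta)\sim2\delta\|\mu\|_{TV}$ as $\delta\to0$. Therefore
$$\kappa\theta^{-\beta}\sim\lambda\theta\|\mu\|_{TV},\tag{15}$$
which is the stated formula for $\theta_f$.

Now let $\mu$ be singular, and fix $0<\eta<1/2$. There are disjoint compact Lebesgue-null sets $K_\pm\subset(0,1]^\nu$ with
$$\mu(K_+)-\mu(K_-)\ge(1-\eta/4)\|\mu\|_{TV}.$$
Since $\beta>2$, we have $(1+\eta)^{-\beta}<1-\eta$. Choose a finite union of boxes $D\subset T$ which is a neighbourhood of $K_+\cup K_-$ in $T$, and whose volume is so small that
$$\kappa(1+\eta)^{-\beta}+\gamma_\nu|D|\eta^{-\beta}<\kappa(1-\eta).\tag{16}$$

Take a continuous $g_0$ with $|g_0|\le1$ that equals $\pm1$ on $K_\pm$, and vanishes off $D$ and on $\{v=0\}$. By Lemma 8 we can approximate $(1-\eta/4)g_0$ by some $g\in H$ satisfying
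$$\|g\|\le1,\qquad\|g\|_{T\setminus D}\le\eta,\qquad\int g\,d\mu\ge(1-\eta)\|\mu\|_{TV}.$$

Put $w=\lambda f-\theta g$. The two conditions $\|B-w\|\le(1+\eta)\theta$ and $\|B-w\|_D\le\eta\theta$ together imply $\|B-\lambda f\|\le(1+2\eta)\theta$. By (G6) and (G2),
$$\mathcal C\big(\|B-\lambda f\|\le(1+2\eta)\theta\big)\le L-\lambda\theta\int g\,d\mu+\tfrac12\theta^2\|g\|_H^2+\Phi((1+\eta)\theta)+\Phi_D(\eta\theta).$$
By (15), (16) and Theorem 1, the right side is at most $L$ for large $L$. Lemma 7(i) bounds the lower limit by $1+2\eta$. Letting $\eta\to0$ completes the proof. ∎
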